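# Coarser Simulations for Büchi Automata can be Computed Faster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed simulation is the standard preorder for quotienting nondeterministic Büchi automata, and fair simulation is the standard polynomial-time approximation of language inclusion. For $n$ states and $m$ transitions, the general bound for computing either has stood at $O(mn^3)$ since 2001. We show that each can be replaced by a preorder which contains it, is sound for the same purpose, and is cheaper by a polynomial factor.

For quotienting, we compute in time $O(mn^2)$ a language-preserving preorder containing delayed simulation. Its quotients are never larger, and can be quadratically smaller. For inclusion, we compute in time $O(mn^{5/2}\log n)$ a preorder between fair simulation and language inclusion. Both algorithms are deterministic. We also show that delayed simulation remains sound for quotienting when played backwards.

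## 1 Introduction

Two basic tasks on nondeterministic Büchi automata are to make them small and to compare their languages. Both are PSPACE-hard, so tools rely on *simulation preorders*, defined by games in which Duplicator has to match the transitions of Spoiler. *Fair simulation* [11] implies language inclusion, but merging states that simulate each other fairly may change the language. The finer *delayed simulation* [9] is *good for quotienting* (GFQ): equivalent states can be merged safely.

Etessami, Wilke and Schuller [9] compute both preorders in time $O(mn^3)$. Simulation without a liveness condition costs only $O(mn)$. The extra factor $n^2$ comes from solving a Büchi or three-priority parity game on pairs of states. No truly subquadratic algorithm is known for such games on sparse graphs.

Later work found coarser GFQ preorders at a higher price, using several pebbles [8] or lookahead [7]. Clemente [6] introduced *fixed-word delayed simulation*, which is GFQ but PSPACE-complete. He asked for efficient fragments of it, and for efficient purely backward preorders coarser than backward direct simulation.

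We show that a coarser preorder can also be cheaper. In the game, Spoiler adapts her word to the moves of Duplicator, and an exact algorithm has to find every such strategy. Soundness only concerns single words. We are therefore free to miss some of Spoiler's wins, and we use this freedom to save time.

We first consider quotienting. Delayed simulation is the limit of a decreasing sequence of preorders, each computable from the previous one in time $O(mn)$. The sequence may take quadratically many stages to converge. We prove that it is GFQ after $n$ stages, converged or not. This gives an $O(mn^2)$ algorithm, and the resulting preorder is a fragment of fixed-word simulation. For unambiguous and for semi-deterministic automata, $O(mn)$ time suffices.

Inclusion needs a different argument, because Spoiler now has a liveness objective of her own. We show that either many of her winning positions can be found cheaply, or $O(\sqrt n\log n)$ states meet every remaining counterexample. Requiring her to visit these states makes the game easier to solve. The total time is $O(mn^{5/2}\log n)$.

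Finally, we reverse time. We prove that *backward delayed simulation* is GFQ, and that it is contained in a GFQ preorder computable in time $O(mn^2)$. This answers Clemente's question about backward preorders.

We do not obtain faster algorithms for the exact delayed and fair simulation relations. All proofs are in the appendix.

**Related work.** The bound $O(mn^3)$ was also obtained for fair transition systems in [1]. Over a fixed alphabet, the game algorithms of [2] and [3] compute delayed simulation in time $O(n^4)$ and fair simulation in time $O(n^5)$. Our first bound improves on the former whenever $m=o(n^2)$, and our second improves on the latter at every density.

Section 3 uses the ranks of Kupferman and Vardi [14], and a variant of the jumping paths of [6]. Delayed simulation was related to ranks in [6] and [5]. Our Lemma 3 refines this connection stage by stage, which is what permits stopping early. Section 4 borrows the removal of easily found winning sets [13], bounded-depth distance labels [10], and thin-layer separators [4]. Backward direct simulation is from [15], and its trace and lookahead versions are studied in [7].

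## 2 Preliminaries

**Automata.** Fix a Büchi automaton $\mathcal Q=(Q,\Sigma,I,\Delta,F)$ with $n=|Q|\ge2$, and let $m=\max(|\Delta|,n)$. Transitions need not be total. An infinite path is *fair* if it visits $F$ infinitely often. The language $L(q)$ consists of the labels of fair paths from $q$, and $L(\mathcal Q)=\bigcup_{q\in I}L(q)$.

**Fact 1.** *If $L$ is $\omega$-regular and $L(p)\not\subseteq L$, then there are $r\in F$ and finite words $u$ and $v\ne\varepsilon$ with $p\xrightarrow{u}r\xrightarrow{v}r$ and $uv^\omega\notin L$.*

Indeed, the nonempty $\omega$-regular language $L(p)\setminus L$ contains a word $xy^\omega$. A fair path over this word repeats an accepting state at the same position of $y$.

**Games.** In a round from position $(p,q)$, Spoiler picks a transition $p\xrightarrow{a}p'$, Duplicator answers with some $q\xrightarrow{a}q'$, and play continues from $(p',q')$. A player who cannot move loses. Duplicator wins an infinite play $(p_0,q_0)(p_1,q_1)\cdots$ of

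- the *direct* game if $p_i\in F$ always implies $q_i\in F$;
- the *delayed* game if $p_i\in F$ always implies $q_j\in F$ for some $j\ge i$;
- the *fair* game if her path is fair or Spoiler's path is not.

Her winning positions form direct, delayed and fair simulation, respectively. For a total automaton, $(p,q)$ is in *fixed-word delayed simulation* if, for every $w\in\Sigma^\omega$, Duplicator wins the delayed game in which the letters must spell $w$.

A relation $R\subseteq Q\times Q$ is *a simulation* if, from every pair in $R$, each move of Spoiler has an answer leading to $R$.

The game graph has a vertex $(p,q)$ for every pair, and a vertex $(p',a,q)$ for Duplicator whenever $p'$ has an incoming $a$-transition. It has $O(mn)$ vertices and edges, so reachability and safety games on it take time $O(mn)$.

**Fact 2** ([12, 9]). *Consider a game with priorities $0,1,2$, won by Duplicator if the least priority seen infinitely often is even. If it has $M$ vertices and edges, and $k$ vertices of priority $1$, then it can be solved in time $O(M(k+1))$.*

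**Quotients.** The quotient by a preorder $R$ has the classes of $R\cap R^{-1}$ as states. A class is initial or accepting if one of its members is. Each transition $p\xrightarrow{a}q$ gives a transition $[p]\xrightarrow{a}[q]$. The quotient always accepts every word of $L(\mathcal Q)$, and $R$ is GFQ if it accepts no other word.

## 3 Quotienting with truncated simulations

### 3.1 The stages of delayed simulation

For a relation $R$, let $\mathrm{Att}(R)$ be the least $X\subseteq R$ containing every $(p,q)\in R$ such that

- $q\in F$, or
- every $p\xrightarrow{a}p'$ has an answer $q\xrightarrow{a}q'$ with $(p',q')\in X$.

From these pairs Duplicator can reach an accepting state without leaving $R$, unless Spoiler gets stuck first.

Fix a preorder $E$ on $Q$. Lemmas 1–4 hold for every $E$, as needed in Section 5. Elsewhere in this section, $E=Q\times Q$.

**Definition 1.** The stage $R_0$ is the largest simulation contained in $E$. The stage $R_{j+1}$ is the largest simulation contained in
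$$\{(p,q)\in R_j \mid p\in F\Rightarrow(p,q)\in\mathrm{Att}(R_j)\}.$$
We call $R_n$ *truncated delayed simulation*.

**Lemma 1.** *Each $R_j$ is a preorder, computable in time $O((j+1)mn)$ and space $O(mn)$. It contains every pair from which Duplicator wins the delayed game without leaving $E$.*

### 3.2 Why $n$ stages suffice

Fix a word $w=a_0a_1\cdots$. Its *run graph* has vertices $Q\times\mathbb N$, and an edge from $(p,t)$ to $(p',t+1)$ whenever $p\xrightarrow{a_t}p'$. A vertex is accepting if its state is. A set $X$ of vertices is *$R$-closed* if $(p,t)\in X$ and $p\,R\,q$ imply $(q,t)\in X$.

Let $\mathrm{Inf}(X)$ be the set of vertices that start an infinite path inside $X$. Let $\mathrm{Acc}(X)$ be the set of vertices that reach an accepting vertex by a path inside $X$, possibly of length zero. Given an $R_0$-closed set $V$, put
$$U_0=\mathrm{Inf}(V),\qquad A_j=\mathrm{Acc}(U_j),\qquad U_{j+1}=\mathrm{Inf}(A_j).$$
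Thus $V\supseteq U_0\supseteq A_0\supseteq U_1\supseteq\cdots$. Unless stated otherwise, $V$ is the whole run graph.

The game has $n^2$ positions, but the run graph has only $n$ vertices at each time. The next lemma is the width argument of [14].

**Lemma 2.** *Every vertex of $U_n$ starts a fair path inside $V$.*

Each stage of the simulation accounts for one step of this decomposition, on all words at once.

**Lemma 3.** *For every $j$, the set $U_j$ is $R_j$-closed and the set $A_j$ is $R_{j+1}$-closed.*

An *$R$-jumping path* is an infinite sequence of vertices in which each step is either an edge or a jump from $(q,t)$ to $(p,t)$ with $p\,R\,q$. Infinitely many steps must be edges. The path is fair if it contains infinitely many accepting vertices. Accepting runs of the quotient give fair jumping paths.

**Lemma 4.** *Every fair $R_r$-jumping path inside $V$ lies inside $U_r$.*

Together, these lemmas give our first main result.

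**Theorem 1.** *Truncated delayed simulation is a GFQ preorder containing delayed simulation. It can be computed in time $O(mn^2)$ and space $O(mn)$.*

Some automata need fewer stages. An automaton is *diamond-free* if no two distinct finite paths have the same source, label and target. This includes unambiguous automata in which every state lies on an accepting run. An automaton is *semi-deterministic* if every state reachable from $F$, including those in $F$, has at most one successor per letter.

**Corollary 1.** *$R_1$ is GFQ on diamond-free automata, and $R_2$ is GFQ on semi-deterministic automata. In both cases, a language-preserving quotient no larger than the delayed simulation quotient can be computed in time $O(mn)$.*

### 3.3 Comparison with other simulations

Truncation keeps some pairs from which Duplicator loses the delayed game. She wins from all of them if she knows the word.

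**Theorem 2.** *On total automata, truncated delayed simulation is contained in fixed-word delayed simulation.*

A linear number of stages is necessary, and the pairs kept by truncation can matter a great deal.

**Proposition 1.** *Each of the following holds for infinitely many $n$.*

1. *There is an $n$-state automaton on which $R_{n/2-1}$ is not GFQ.*
2. *There is an $n$-state automaton whose quotient by $R_n$ has at most $3\sqrt n+4$ states, while delayed simulation, and even fair simulation, has at least $n-3\sqrt n-3$ classes.*

## 4 Checking inclusion with pivots

In the fair game, the cost in Fact 2 comes from the up to $n^2$ pairs at which Spoiler is accepting. Suppose that every counterexample to inclusion kept returning to a small set $P$ of states, which we call *pivots*. We could then count Spoiler's progress only at the $n|P|$ pairs where she is on a pivot. We construct such a set for the counterexamples that remain after Spoiler's easy wins have been removed.

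### 4.1 Shallow sets

For $X\subseteq Q\times Q$, define
$$\mathrm{Pre}(X)=\{(p,q)\mid \exists\, p\xrightarrow{a}p'\ \ \forall\, q\xrightarrow{a}q'\ \ (p',q')\in X\}.$$
Let $\mathrm{Pre}^*(X)$ be the least superset of $X$ closed under $\mathrm{Pre}$. A set $W$ is *settled* if $\mathrm{Pre}(W)\subseteq W$ and Spoiler wins the fair game from every pair in $W$.

Fix a settled $W$, and put
$$N=\{(p,q)\notin W\mid q\notin F\}.$$
For $X\subseteq N$, let $X^F=X\cap(F\times Q)$, and define
$$X_0=\emptyset,\qquad X_{d+1}=X\cap\mathrm{Pre}(W\cup X^F\cup X_d).$$
The *depth* of $x$ in $X$ is the least $d$ with $x\in X_d$, or $\infty$ if there is none. It measures how long Spoiler needs, moving through $X$, to reach $W$ or to accept again.

Call $X$ *$h$-shallow* if all its pairs have depth at most $h$. Enlarging $X$ does not increase depths, so there is a largest $h$-shallow set $D_h\subseteq N$.

**Lemma 5.** *For $h\ge1$, the set $D_h$ can be computed in time $O(mnh)$, and $\mathrm{Pre}^*(W\cup D_h)$ is settled.*

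### 4.2 Open cycles

A *fair cycle* is a path
$$\gamma:\quad r_0\xrightarrow{a_0}r_1\xrightarrow{a_1}\cdots\xrightarrow{a_{\ell-1}}r_\ell=r_0,\qquad \ell\ge1,$$
which contains an accepting state. It may repeat states.

Consider the finite graph on $Q\times\mathbb Z_\ell$ with an edge from $(q,t)$ to $(q',t+1)$ whenever $q\xrightarrow{a_t}q'$. Let $Z$ be the set of its vertices that start no fair path. This set is closed under successors. Put $\varphi(q,t)=(r_t,q)$. From the pairs in $\varphi(Z)$, Spoiler wins simply by following $\gamma$.

The cycle is *open* if $\varphi(Z)\not\subseteq W$. In that case, the subgraph induced by $Z\setminus\varphi^{-1}(W)$ has a bottom strongly connected component $C$. We call $\varphi(C)$ a *core* of $\gamma$. Cycles and cores are used only in the analysis.

**Lemma 6.** *Every core is contained in $N$.*

A core containing a deep pair meets every layer of smaller depth, so it can be caught by a thin layer.

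**Lemma 7.** *Given $X\subseteq N$ and $h\ge1$, one can compute in time $O(mnh)$ a set $\mathrm{Cut}(X,h)$ of at most $2|X|\ln n/h$ pairs such that every core contained in $X$ meets $\mathrm{Cut}(X,h)$ or is contained in $D_h$.*

### 4.3 The algorithm

Let $\sigma=\sqrt n/\log_2n$, and let $H$ be the least power of two with $H\ge n^2/\sigma$. The sets $N$ and $D_h$ always refer to the current $W$.

1. Set $W:=\mathrm{Pre}^*(\emptyset)$.
2. For $h=1,2,4,\dots,H$, compute $D_h$. As soon as $|D_h|\ge\sigma h$, set $W:=\mathrm{Pre}^*(W\cup D_h)$ and restart this step.
3. When no $h$ succeeds, compute
$$Y=D_1\ \cup\ \mathrm{Cut}(N,H)\ \cup\bigcup_{h=1,2,4,\dots,H/2}\mathrm{Cut}(D_{2h},h).$$
Let $P$ be the set of first components of the pairs in $Y$.
4. Solve the *pivot game*. It has the usual moves, and Spoiler wins immediately at any pair in $W$. She wins an infinite play if her path visits both $F$ and $P$ infinitely often and Duplicator's path is not fair.
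5. Output the transitive closure of Duplicator's winning region.

A core is only the first obstacle along a cycle. Adding it to $W$ may expose another core, and so on many times. However, Spoiler's states on the cycle stay the same throughout. Hitting one core therefore yields a pivot that serves for all the later ones.

**Lemma 8.** *Steps 1–3 take time $O(mn^{5/2}\log n)$. They produce a settled $W$ and a set $P$ of $O(\sqrt n\log n)$ states which meets every open cycle.*

**Theorem 3.** *The algorithm runs in time $O(mn^{5/2}\log n)$. It outputs a preorder $R$ that contains fair simulation and such that $p\,R\,q$ implies $L(p)\subseteq L(q)$.*

## 5 Quotienting with backward simulations

Let $\mathcal Q^{\mathrm{rev}}$ be $\mathcal Q$ with its transitions reversed and the same accepting states. Take
$$E=\{(p,q)\mid p\in I\Rightarrow q\in I\}.$$
*Backward direct simulation* consists of the pairs from which Duplicator wins the direct game on $\mathcal Q^{\mathrm{rev}}$ without leaving $E$. We define *backward delayed simulation* in the same way from the delayed game. Plays continue through initial states, and may be infinite. Let $R_n^{\mathrm{bw}}$ be stage $n$ of Definition 1 for $\mathcal Q^{\mathrm{rev}}$ and this $E$.

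A run has a finite past, so postponing an accepting visit backwards looks unsound. It is sound because, by Fact 1, only accepting cycles matter, and a cycle is accepting in both directions.

**Theorem 4.** *$R_n^{\mathrm{bw}}$ is a GFQ preorder, computable in time $O(mn^2)$, which contains backward delayed simulation. In particular, merging states that are equivalent under backward delayed simulation preserves the language.*

The gain can be arbitrarily large. Take a cycle $c_0,\dots,c_{k-1}$ of $a$-transitions, with every $c_i$ initial and only $c_0$ accepting. Add a non-initial accepting state $z$, with $c_0\xrightarrow{b}z\xrightarrow{b}z$. All the $c_i$ are equivalent under backward delayed simulation, so the quotient has two states.

In this automaton all states have different languages, and backward direct simulation is the identity. The proxy simulations of [6] therefore coincide with the ordinary forward ones. None of these earlier preorders merges any of the $k+1$ states.

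## 6 Conclusions and Future Work

Everything that delayed simulation merges can be merged in time $O(mn^2)$. Every inclusion that fair simulation proves can be proved in time $O(mn^{5/2}\log n)$. In both cases the saving comes from treating exactly only those strategies of Spoiler that follow a single word.

We do not know whether either running time is optimal. Proposition 1 limits truncation, but not other methods. The next questions are whether inclusion can also be approximated in time close to $mn^2$, and whether quotienting can approach $mn$. Our bounds concern the worst case, and we have not evaluated the algorithms experimentally.

## A Proofs for Section 3

**Proof of Lemma 1.** Computing $\mathrm{Att}(R_j)$ is a reachability game. Computing the largest simulation inside a given set is a safety game. This gives the time and space bounds.

Let $D$ be the set of pairs from which Duplicator wins the delayed game without leaving $E$. Suffixes of winning plays are winning, so a winning strategy stays in $D$. Hence $D$ is a simulation, and $D\subseteq R_0$.

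Suppose that $(p,q)\in D\setminus\mathrm{Att}(D)$ and $p\in F$. At every pair of $D\setminus\mathrm{Att}(D)$, Duplicator is not accepting, and Spoiler has a move with no answer in $\mathrm{Att}(D)$. Against a winning strategy, Spoiler can thus keep the play in this set forever. The visit to $p$ is then never answered, a contradiction. Since $\mathrm{Att}$ is monotone, $D\subseteq R_j$ now implies $D\subseteq R_{j+1}$. In particular, all stages are reflexive.

Composing $R_0$ with itself gives a simulation inside $E$, so $R_0$ is transitive. Assume that $R=R_j$ is transitive, and let $S=R_{j+1}$. We prove two claims by induction on the order in which pairs enter $\mathrm{Att}(R)$. In both, $(p,r)\in R$ by transitivity.

*(i) If $p\,R\,q$ and $(q,r)\in\mathrm{Att}(R)$, then $(p,r)\in\mathrm{Att}(R)$.* This is immediate if $r\in F$. Otherwise, match any move $p\xrightarrow{a}p'$ by $q\xrightarrow{a}q'$ with $p'\,R\,q'$. The latter move has an answer $r\xrightarrow{a}r'$ such that $(q',r')$ entered earlier, and induction applies.

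*(ii) If $(p,q)\in\mathrm{Att}(R)$ and $q\,S\,r$, then $(p,r)\in\mathrm{Att}(R)$.* If $q\in F$, then $(q,r)\in\mathrm{Att}(R)$, and we use (i). Otherwise, any move $p\xrightarrow{a}p'$ has an answer $q\xrightarrow{a}q'$ such that $(p',q')$ entered earlier. Match it by $r\xrightarrow{a}r'$ with $q'\,S\,r'$, and apply induction.

If $p\,S\,q\,S\,r$ and $p\in F$, then $(p,r)\in\mathrm{Att}(R)$ by (ii). So $S\circ S$ is a simulation inside the set defining $S$, and $S$ is transitive. ∎

**Proof of Lemma 2.** Every vertex of $U_j$ starts an infinite path inside $U_j$. Suppose that $x\in U_n$ starts no fair path inside $V$, and let $0\le j\le n$.

Some vertex reachable from $x$ inside $U_j$ is outside $A_j$. Otherwise we could repeatedly walk to an accepting vertex and take one further step inside $U_j$, building a fair path. An infinite path inside $U_j$ from a vertex outside $A_j$ never enters $A_j$.

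Thus each of the $n+1$ pairwise disjoint sets $U_j\setminus A_j$ contains an infinite path. At a sufficiently late time, these paths occupy $n+1$ different states, which is impossible. ∎

**Proof of Lemma 3.** If $R$ is a simulation and $X$ is $R$-closed, then $\mathrm{Inf}(X)$ is $R$-closed, by matching an infinite path step by step. Hence $U_0$ is $R_0$-closed, and the claim for $A_j$ implies the claim for $U_{j+1}$.

It remains to pass from $U_j$ to $A_j$. Let $(p,t)\in A_j$ and $p\,R_{j+1}\,q$. Choose an infinite path from $(p,t)$ inside $U_j$ which passes an accepting vertex. Match it from $(q,t)$ within $R_{j+1}$ up to that vertex. The pair reached is in $\mathrm{Att}(R_j)$, so we can continue matching within $R_j$ until the second path reaches an accepting vertex.

All pairs encountered are in $R_j$, and $U_j$ is $R_j$-closed. The second path therefore lies inside $U_j$, and $(q,t)\in A_j$. ∎

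**Proof of Lemma 4.** Let $\pi$ be the jumping path. The sets $V$ and $A_j$ for $j<r$ are $R_r$-closed, by Lemma 3. It suffices to apply the following two observations alternately.

*If $\pi$ lies in an $R_r$-closed set $X$, then it lies in $\mathrm{Inf}(X)$.* Let $X^{(d)}$ be the set of vertices that start a path of $d$ edges inside $X$. It is $R_r$-closed, since $R_r$ is a simulation. Suppose that $\pi$ lies in $X^{(d)}$. Then the source of every edge of $\pi$ is in $X^{(d+1)}$. Every other vertex of $\pi$ reaches such a source by finitely many jumps, so it is in $X^{(d+1)}$ too. Thus $\pi$ lies in $\bigcap_dX^{(d)}$, which equals $\mathrm{Inf}(X)$ by König's lemma.

*If $\pi$ lies in $U_j$ and $j<r$, then it lies in $A_j$.* Its accepting vertices are in $A_j$. Membership in $A_j$ propagates backwards along $\pi$, across edges by definition and across jumps by closure. Every vertex of $\pi$ is eventually followed by an accepting one. ∎

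**Proof of Theorem 1.** By Lemma 1, only the GFQ property remains. We prove the following statement, which applies to $r=n$ by Lemma 2.

> (∗) If, for every word, all vertices of $U_r$ start fair paths, then $R_r$ is GFQ.

Let $c_0c_1\cdots$ be an accepting run of the quotient over $w=a_0a_1\cdots$. Choose $q_0\in c_0\cap I$, and transitions $p_t\xrightarrow{a_t}q_{t+1}$ with $p_t\in c_t$ and $q_{t+1}\in c_{t+1}$. At time $t$, jump from $q_t$ to $p_t$, passing through an accepting member of $c_t$ if there is one.

This is a fair $R_r$-jumping path from $(q_0,0)$. By Lemma 4, $(q_0,0)\in U_r$, and so $w\in L(q_0)$. ∎

**Proof of Corollary 1.** We check the hypothesis of (∗).

In a diamond-free automaton, paths from a vertex $x$ never meet again after separating. Hence $x$ starts at most $n$ infinite paths. If $x\in U_1$, these paths together contain infinitely many accepting vertices, so one of them is fair.

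In a semi-deterministic automaton, an accepting vertex of $U_1$ starts a unique infinite path, and this path lies in $A_0$. Since it never branches, each of its vertices is followed by an accepting vertex on the same path. It is therefore fair. Every vertex of $U_2\subseteq A_1$ reaches an accepting vertex of $U_1$. ∎

**Proof of Theorem 2.** Fix the word. By totality, $U_0$ is the whole run graph. By induction, all sets $U_j$ and $A_j$ are closed under predecessors.

*Claim: if Spoiler's vertex is outside $A_j$ and Duplicator's is in $U_j$, then Duplicator wins the delayed game on the rest of the word.*

Spoiler stays outside $A_j$ forever. For $j=0$, she never accepts. For $j>0$, Duplicator moves inside $U_j$. If Spoiler reaches an accepting vertex, that vertex is outside $U_j=\mathrm{Inf}(A_{j-1})$, so her path is eventually outside $A_{j-1}$. Duplicator waits inside $U_j$ until this happens. As $U_j\subseteq A_{j-1}$, she can then walk inside $U_{j-1}$ to an accepting vertex. This answers all of Spoiler's accepting visits so far, and the claim for $j-1$ applies.

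Now let $p\,R_n\,q$, and put $x=(p,0)$ and $y=(q,0)$. If $x\in U_n$, then $y\in U_n$, and Duplicator wins by following a fair path. Otherwise, let $j<n$ be largest with $x\in U_j$. Then $y\in U_j$. If $x\notin A_j$, the claim applies.

Suppose that $x\in A_j$. Since $x\notin U_{j+1}$, König's lemma gives a longest path from $x$ inside $A_j$, say with $T$ edges. Duplicator ignores Spoiler's actual moves and matches this path within $R_n$. By Lemma 3, she stays in $A_j$. She then walks inside $U_j$ to an accepting vertex, reached at a time $T'\ge T$, and takes one more step inside $U_j$.

All accepting visits of Spoiler up to time $T'$ have been answered. At time $T'+1$, Spoiler is outside $A_j$, by the choice of $T$ and closure under predecessors. The claim applies again. ∎

**Proof of Proposition 1.** Definition 1 gives the following by induction.

> (∗∗) If $T_0\supseteq T_1\supseteq\cdots$ are simulations with $T_{j+1}\cap(F\times Q)\subseteq\mathrm{Att}(T_j)$, then $T_j\subseteq R_j$.

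*Part 1.* Use one letter and the $n=2k+2$ states $s_0,\dots,s_k,f_1,\dots,f_k,z$. The initial state is $s_k$, and the accepting states are $z$ and the $f_i$. Put loops on $z$ and on every $s_i$, and add $s_i\to f_i\to s_{i-1}$ for $i\ge1$. The language is empty.

The relations $T_j=\{(z,s_i)\mid i\ge j\}\cup\{(z,f_i)\mid i>j\}$ satisfy (∗∗), so $z\,R_k\,s_k$. Also $s_k\,R_k\,z$, because $z$ directly simulates every state. The quotient by $R_k$ thus has an initial accepting state with a loop.

*Part 2.* Let $k\ge5$, $n=k^2$ and $\ell=n-3k-3$. The states are $z$, the $p_i$ for $i\in\mathbb Z_k$, the $q_j$ and $q'_j$ for $j\in\mathbb Z_{k+1}$, and $u_1,\dots,u_\ell$. The initial state is $u_1$. The accepting states are $z$, the $p_i$ and the $q'_j$. The transitions over $\{a,b,c\}$ are:

- loops on $z$ for every letter, and $a$-loops on all $p_i$, $q_j$ and $q'_j$;
- $p_i\xrightarrow{b}p_{i-1}$ and $p_0\xrightarrow{c}z$;
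- $q_j\xrightarrow{a}q'_j$ and $q_j\xrightarrow{b,c}z$;
- $q'_j\xrightarrow{b}q_{j-1}$, and $q'_j\xrightarrow{c}z$ for $j\ne0$;
- $u_i\xrightarrow{a}u_{\min(i+1,\ell)}$ and $u_i\xrightarrow{b}q_n$ for all $i$, and $u_\ell\xrightarrow{b}p_n$.

Spoiler wins the fair game from $(p_d,q_d)$ for every integer $d\ge0$. She plays $a$ until Duplicator moves to $q'_d$, and wins if this never happens. If $d>0$, she then plays $b$, reaching $(p_{d-1},q_{d-1})$. If $d=0$, she plays $c$, and Duplicator is stuck.

For $i<i'$, Spoiler forces $(p_n,q_n)$ from $(u_{i'},u_i)$ by playing $a^{\ell-i'}b$. Hence the $u_i$ are pairwise inequivalent under fair simulation.

For $0\le j\le n$, let $T_j$ consist of the identity, the set $Q\times\{z\}$, all pairs $(u_i,u_{i'})$, and
$$\{(p_d,q_d)\mid j\le d\le n\}\ \cup\ \{(p_d,q'_d)\mid j<d\le n\}.$$
Each $T_j$ is a simulation. The only delicate case is a $c$-move from $(p_d,q'_d)$. It requires $k\mid d$, and then $k+1\nmid d$ because $0<d<k(k+1)$. So Duplicator can answer by moving to $z$.

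The only pairs of $T_{j+1}$ in which Spoiler accepts and Duplicator does not are the $(p_d,q_d)$ with $d>j$. From these, Duplicator reaches an accepting state in one step inside $T_j$: she moves to $q'_d$ on $a$, and to $z$ otherwise. By (∗∗), $R_n$ merges all the $u_i$, leaving at most $3k+4$ states. ∎

## B Proofs for Section 4

**Maintaining depths.** Fix $W$ and $h$. We first show that the depths in $X$, truncated at $h+1$, can be maintained under deletions from $X$ in total time $O(mnh)$.

Give each $x\in X$ a value $d(x)\in\{1,\dots,h+1\}$. Give each Duplicator vertex $y$ of the game graph a value $d(y)\in\{0,\dots,h+1\}$. Put $e(x)=0$ on $W\cup X^F$, put $e(x)=d(x)$ on $X\setminus X^F$, and put $e(x)=h+1$ on all other pairs. Consider the equations
$$d(y)=\max_{y\to x}e(x),\qquad d(x)=\min\Bigl(h+1,\ 1+\min_{x\to y}d(y)\Bigr),$$
where $\max\emptyset=0$ and $\min\emptyset=\infty$. By induction on $i\le h$, every solution satisfies $d(x)\le i$ if and only if $x\in X_i$.

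Start with the smallest allowed values. Whenever a value is below its right-hand side, increase it by one. Increases and deletions can only raise right-hand sides, so no value ever exceeds its right-hand side. When no increase is possible, we therefore have a solution.

For each $y$, store its current right-hand side. For each $x$, store the number of successors $y$ with $d(y)<d(x)$. These data identify the values that must increase. They can be updated after an increase or deletion by scanning the edges at the affected vertex. Each vertex increases at most $h+1$ times, which gives the time bound. We also keep the pairs of $X$ in lists by value, together with the lengths of these lists.

**Proof of Lemma 5.** Start with $X=N$, and delete pairs of depth greater than $h$ until none is left. No pair of $D_h$ is ever deleted, and the final set is $h$-shallow. So the final set is $D_h$, and the time is $O(mnh)$.

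From a pair in $D_h$, Spoiler can force within $h$ rounds that Duplicator gets stuck, that $W$ is reached, or that a further visit to $D_h^F$ occurs. Until then, the play stays in $D_h$. She repeats this strategy. If the play is infinite and never reaches $W$, then she accepts infinitely often, while Duplicator never accepts because $D_h\subseteq N$.

Thus Spoiler wins from $W\cup D_h$, and hence from its closure under $\mathrm{Pre}$. ∎

**Proof of Lemma 6.** Let $Z'=Z\setminus\varphi^{-1}(W)$, and let $(q,t)\in Z'$. Since $(r_t,q)\notin\mathrm{Pre}(W)$, the move $r_t\xrightarrow{a_t}r_{t+1}$ has an answer leading outside $W$. As $Z$ is closed under successors, $(q,t)$ has a successor in $Z'$.

Every vertex of a bottom component of $Z'$ therefore lies on a cycle. It cannot be accepting, since it starts no fair path. Its image is outside $W$, and hence in $N$. ∎

**Proof of Lemma 7.** Repeat the following step while the current $X$ has a pair of depth greater than $h$. For $1\le i\le h+1$, let $k_i$ be the number of pairs of depth at least $i$. Choose $i\le h$ maximizing $k_{i+1}/k_i$. Add the pairs of depth exactly $i$ to the output, and delete from $X$ all pairs of depth at least $i$.

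*Time.* There are at most $n^2$ steps. Each costs $O(h)$, in addition to the deletions and the maintenance of depths. The total is $O(mnh)$.

*Size.* We have $k_1\le n^2$ and $k_{h+1}\ge1$, so the chosen ratio is at least $n^{-2/h}$. The step deletes $k_i$ pairs, and the number it outputs is
$$k_i-k_{i+1}\ \le\ k_i\,(1-n^{-2/h})\ \le\ k_i\,\frac{2\ln n}{h}.$$
Summing over all steps gives the bound.

*Cores.* Let $\varphi(C)$ be a core contained in the initial $X$. If none of its pairs is deleted, then it lies in the final $X$. That set is $h$-shallow, and so is contained in $D_h$.

Otherwise, consider the first step that deletes a pair of $\varphi(C)$, and let $i$ be the index it chooses. Just before this step, $\varphi(C)\subseteq X$, and some pair of $\varphi(C)$ has depth at least $i$. Suppose that none has depth exactly $i$.

Take $(q,t)\in C$ such that $(r_t,q)$ has depth greater than $i$. Since $(r_t,q)\in X\setminus X_i$, the move $r_t\xrightarrow{a_t}r_{t+1}$ has an answer $q\xrightarrow{a_t}q'$ with
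$$(r_{t+1},q')\notin W\cup X^F\cup X_{i-1}.$$
The vertex $(q',t+1)$ is in $Z\setminus\varphi^{-1}(W)$, and hence in the bottom component $C$. So $(r_{t+1},q')\in X$. It follows that $r_{t+1}\notin F$, and that this pair has depth at least $i$. By our supposition, its depth is again greater than $i$.

Repeating the argument $\ell$ times shows that the cycle has no accepting state, a contradiction. The step therefore outputs a pair of $\varphi(C)$. ∎

**Proof of Lemma 8.** The set $W$ is settled initially, and remains so by Lemma 5.

A pass of Step 2 that succeeds at $h$ costs $O(mnh)$, and adds at least $\sigma h$ new pairs to $W$. All successful passes together thus cost $O(mn\cdot n^2/\sigma)$. The last pass and Step 3 cost $O(mnH)$. Both bounds are $O(mn^{5/2}\log n)$.

In Step 3, we have $|D_h|<\sigma h$ for every power of two $h\le H$, and $|N|\le n^2\le\sigma H$. By Lemma 7,
$$|P|\le|Y|\le\sigma+2\sigma\ln n+4\sigma\ln n\,\log_2H=O(\sqrt n\log n).$$

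Let $\gamma$ be an open cycle, and suppose that one of its cores misses $Y$. By Lemma 6, the core lies in $N$. By Lemma 7, it then lies in $D_H$, hence in $D_{H/2}$, and so on down to $D_1$. But cores are nonempty and $D_1\subseteq Y$, a contradiction. So the core contains a pair of $Y$, whose first component is a state of $\gamma$ in $P$. ∎

**Proof of Theorem 3.** *Time.* Add one bit to the positions of the pivot game, initially $0$. On leaving a pair $(p,q)$, the bit changes from $0$ to $1$ if $p\in F$, and from $1$ to $0$ if $p\in P$. Spoiler visits both sets infinitely often exactly when the second change occurs infinitely often.

Give priority $0$ to the pairs with $q\in F$. Give priority $1$ to the remaining pairs with bit $1$ and $p\in P$. All other vertices get priority $2$. Finite plays are sent to one of two sinks, of priority $0$ or $1$ according to their winner.

This game has size $O(mn)$, and at most $n|P|+1$ vertices of priority $1$. By Fact 2 and Lemma 8, it is solved in time $O(mn^{5/2}\log n)$. Transitive closure costs $O(n^3)$, which is within this bound.

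*Containment of fair simulation.* A winning strategy of Spoiler in the pivot game gives one in the fair game. If $W$ is reached, she switches to a winning strategy from there, which exists because $W$ is settled. Duplicator's winning region in the pivot game therefore contains fair simulation. In particular, it is reflexive.

*Soundness.* Suppose that $L(p)\not\subseteq L(q)$. By Fact 1, there are a path $p\xrightarrow{u}r_0$ and a fair cycle $\gamma$ at $r_0$, labelled $v$, such that $uv^\omega\notin L(q)$. Spoiler follows this path and then repeats $\gamma$. She wins if Duplicator gets stuck. Otherwise, Duplicator's state $s$ after $u$ satisfies $(s,0)\in Z$, and there are two cases.

- If $\gamma$ is not open, then $(r_0,s)\in W$.
- If $\gamma$ is open, then it meets $P$. Spoiler visits $F$ and $P$ infinitely often, and Duplicator's path is not fair.

In both cases Spoiler wins the pivot game. Duplicator's winning region is thus contained in language inclusion, and so is its transitive closure. ∎

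## C Proof of Theorem 4

Let $R_j$ denote the stages for $\mathcal Q^{\mathrm{rev}}$ and the preorder $E$ of Section 5. By Lemma 1, it remains to show that $R_n$ is GFQ for $\mathcal Q$. The statement about backward delayed simulation then follows, since a finer equivalence gives a quotient with no more words.

For a finite word $u$, let $S(u)$ be the set of states reachable in $\mathcal Q$ from $I$ by $u$. If $p\in S(u)$ and $p\,R_0\,s$, then $s\in S(u)$. To see this, match from $s$ the reversed path from $p$ to an initial state. The last pair is in $E$, so the matching path also ends in $I$.

By induction on $|u|$, every class reachable by $u$ in the quotient is contained in $S(u)$. Indeed, such a class contains a member of $S(u)$, and all its members are related by $R_n\subseteq R_0$.

Suppose that the quotient accepts a word outside $L(\mathcal Q)$. By Fact 1, it has an accepting class $c$, reachable by a word $u$ and lying on a cycle labelled $v$, with $uv^\omega\notin L(\mathcal Q)$.

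Traverse this cycle backwards forever. This gives classes $c_0,c_1,\dots$, with $c_t=c$ whenever $|v|$ divides $t$. In the run graph of $\mathcal Q^{\mathrm{rev}}$ over $(v^{\mathrm{rev}})^\omega$, put
$$V=\{(s,t)\mid p\,R_0\,s\text{ for some }p\in c_t\}.$$
This set is $R_0$-closed. As in the proof of Theorem 1, the classes $c_t$ give a fair $R_n$-jumping path, and this path lies inside $V$. By Lemmas 4 and 2, $V$ contains an ordinary fair path.

On that path, some state $s$ occurs at infinitely many times divisible by $|v|$. Choose two such times with an accepting vertex between them, and reverse the segment. We obtain a cycle of $\mathcal Q$ at $s$ which visits $F$ and is labelled $v^k$ for some $k\ge1$.

By the definition of $V$, we have $p\,R_0\,s$ for some $p\in c\subseteq S(u)$. Hence $s\in S(u)$, and $\mathcal Q$ accepts $uv^\omega$. This is a contradiction. ∎
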